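\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\nor}{\mathsf N}
\newcommand{\tang}{\mathsf T}
\newcommand{\cone}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\erfc}{erfc}

\title[Ancient Free Boundary Flows in Unbounded Domains]{Convex Ancient Free Boundary Curve Shortening Flows in Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact convex ancient free boundary curve shortening flows in unbounded, locally uniformly convex planar domains. Each is determined by its extinction point, and the list of solutions changes as the asymptotic angle of the domain passes through $\pi/2$ and $\pi/\sqrt2$.
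\end{abstract}

\maketitle

\section{Introduction}

Ancient solutions model the singularities of geometric flows, and their classification is the parabolic counterpart of a Liouville theorem. This paper concerns the free boundary curve shortening flow, in which an arc in a convex domain $\Omega\subset\R^2$ moves by its curvature while meeting $\partial\Omega$ at right angles. We determine its compact convex ancient solutions when $\Omega$ is unbounded.

For curves without boundary the picture is complete. Closed embedded curves shrink to round points \cite{GH,Gr}. By work of Daskalopoulos--Hamilton--\v Se\v sum \cite{DHS}, Wang \cite{Wang} and Bourni--Langford--Tinaglia \cite{BLT}, the convex ancient solutions are the lines, circles, Grim Reapers and Angenent ovals; see \cite{CSSZ} for an extension to finite entropy. In particular, only the circle sweeps out the whole plane. Wang proved this by playing the behaviour at $t=-\infty$ against the behaviour at the extinction time.

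With a free boundary, Stahl \cite{St1,St2} showed that convex arcs contract to a boundary point, and Langford and Zhu \cite{LZ} showed that they do so as round semicircles. Bourni, Burns and Langford \cite{BBL} recently made this convergence quantitative, citing uniqueness theorems such as Wang's as motivation. To our knowledge, however, the existing free boundary classification results all concern compact ambient spaces. Bourni and Langford treated the disc and the ball \cite{BL1,BL2}, and Bourni, Burns and Catron \cite{BBC} treated bounded strictly convex planar domains, where there is one solution on each side of each orthogonal chord. Bourni and Franz \cite{BF} studied flows emerging from compact free boundary minimal hypersurfaces.

From now on $\Omega$ is an unbounded convex domain whose boundary $\Sigma$ is smooth and has positive curvature. There are then no orthogonal chords, and ancient solutions must come in from infinity. The asymptotic cone $\cone=\lim_{\lambda\to0}\lambda\overline\Omega$ is a sector of some angle $\beta\in[0,\pi)$. If $\beta>0$, the unit circular arc shrinks self-similarly in $\cone$. If $\frac\pi2<\beta<\frac{\pi}{\sqrt2}$, so do two \emph{Abresch--Langer arcs}, which are mirror images of each other (Section \ref{ss:self}).

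By an \emph{ancient solution} we mean a maximal free boundary flow $\{\Gamma_t\}_{t\in(-\infty,T)}$ of compact, embedded, convex arcs in $\Omega$. It is \emph{entire} if it sweeps out all of $\Omega$, and \emph{round} if $\beta>0$ and $\Gamma_t/\sqrt{-2t}$ converges to the circular arc as $t\to-\infty$.

\begin{theorem}\label{main}
An ancient solution in $\Omega$ is determined, up to time translation, by its extinction point $p\in\Sigma$. Modulo time translation, the solutions are as follows.
\begin{enumerate}
\item[(i)] If $\beta\ge\pi/\sqrt2$, there is one for every $p\in\Sigma$, and all are round.
\item[(ii)] If $\pi/2<\beta<\pi/\sqrt2$, there is one for every $p\in\Sigma$. Exactly one of them, with extinction point $p_0$, is round. For $p$ on either side of $p_0$, the curves $\Gamma_t/\sqrt{-2t}$ converge as $t\to-\infty$ to the Abresch--Langer arc which reaches farther along the edge of $\cone$ on that side.
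\item[(iii)] If $\beta=\pi/2$, the same holds, except that for $p\neq p_0$ the rescaled curves collapse onto that edge.
\item[(iv)] If $\beta<\pi/2$, there is exactly one entire solution. It is round if $\beta>0$.
\end{enumerate}
In cases (i)--(iii) every ancient solution is entire.
\end{theorem}

It remains to describe the solutions which are not entire. If $\beta<\pi/2$, then for each end of $\Sigma$ there is exactly one point $q_*\in\Sigma$ whose inward normal ray has the asymptotic direction of that end. Let $\Omega_*$ be the region between the ray and the end, let $d\in(0,\infty]$ be its width, and let $\kappa_*$ be the curvature of $\Sigma$ at $q_*$.

\begin{theorem}\label{main2}
Let $\beta<\pi/2$. Every ancient solution which is not entire sweeps out one of the two regions $\Omega_*$. The extinction points of the solutions sweeping out a given $\Omega_*$ form either a closed half-line of $\Sigma$ or the empty set. The first alternative holds if $2\kappa_*d<\pi$, and the second if $2\kappa_*d>\pi$.
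\end{theorem}

For example, the region above a parabola carries exactly one ancient solution, while $\{xy>1,\ x>0\}$ carries exactly one for each boundary point. We assume no rate of convergence of $\Omega$ to $\cone$ and no bound on the curvature of $\Sigma$.

The main step is to show that two ancient solutions cross at most once (Theorem \ref{once}). Applied to all time translates, this says that the difference of their arrival times is monotone along each curve. A nonconstant monotone difference cannot decay fast enough for the two solutions to share an extinction point. This use of both ends of time follows Wang \cite{Wang}, and the counting of crossings is in the Sturmian tradition \cite{Ma,Ang}.

The difficulty is that the linearised boundary condition involves the curvature of $\Sigma$, over which we have no pointwise control. We get around this by using the fact that the normal angle and the arrival time form an area preserving coordinate system. This gives an exact energy identity for the difference of two solutions in which only the total turning of $\Sigma$ appears (Lemma \ref{energy}). Collapsed solutions have no compact limit to linearise about, and need a separate argument.

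Some strict convexity is necessary, since in a half-plane the semicircle and the halves of Angenent ovals share an extinction point. We do not treat noncompact curves, and we do not decide which alternative of Theorem \ref{main2} holds when $2\kappa_*d=\pi$.

\section{Preliminaries}

Write $X=(x,y)$ and $e(\theta)=(\cos\theta,\sin\theta)$. After a rigid motion, $0\in\Sigma$ and $\cone=\{re(\phi):r\ge0,\ 0\le\phi\le\beta\}$. Orient $\Sigma$ with $\Omega$ on its left, and write its unit tangent as $e(\omega)$. The angle $\omega$ increases strictly from $\beta-\pi$, at the \emph{upper end} of $\Sigma$, to $0$, at the \emph{lower end}. Reflection in the bisector of $\cone$ exchanges the roles of the two ends.

Let $\{\Gamma_t\}$ be a free boundary flow of compact embedded arcs whose curvature does not change sign. Let $U_t$ be the bounded component of $\overline\Omega\setminus\Gamma_t$, let $\Sigma_t=\Sigma\cap U_t$, and let $q_-$ and $q_+$ be the endpoints of $\Gamma_t$ nearer to the lower and upper end respectively. By Gauss--Bonnet, $U_t$ is the convex side of $\Gamma_t$. Its outward normal is $\nor=e(\theta)$, where $\theta$ increases with arclength $s$ from
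\[
\theta_-=\omega(q_-)<0\quad\text{to}\quad\theta_+=\omega(q_+)+\pi>\beta .
\]
We put $\Theta=\theta_+-\theta_-\in(\beta,\pi)$, $\tang=e(\theta+\frac\pi2)$ and $\sigma=X\cdot\nor$. The arc lies in the triangle formed by its chord and its two end tangents, so
\begin{equation}\label{diam}
\diam\Gamma_t\le \pi|q_+-q_-|/(\pi-\Theta).
\end{equation}

With $\partial_t$ the normal time derivative and $\partial_n$ the outward derivative at the endpoints,
\begin{equation}\label{evol}
(\partial_t-\partial_s^2)X=0,\quad(\partial_t-\partial_s^2)\theta=0,\quad(\partial_t-\partial_s^2)\kappa=\kappa^3,\quad\partial_n\kappa=\kappa_\Sigma\kappa,\quad\tfrac{d}{dt}|U_t|=-\Theta.
\end{equation}
Hence $\kappa>0$, the sets $U_t$ shrink, and $\Theta$ increases. We use the following known facts \cite{St1,St2,LZ}.
\begin{itemize}
\item Each smooth arc of positive curvature meeting $\Sigma$ orthogonally generates a unique maximal flow. In a compact part of $\overline\Omega$, a bound for $\kappa$ gives bounds for all its derivatives at later times.
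\item The flow contracts to a point $p\in\Sigma$ at a finite time $T$, and $(\Gamma_t-p)/\sqrt{2(T-t)}$ converges smoothly to a unit semicircle.
\item An inclusion $U_{t_0}\subset V_{t_0}$ between two flows persists. If it is strict, the first flow becomes extinct strictly earlier.
\end{itemize}

The \emph{arrival time} $u$ is defined on $\mathcal U=\bigcup_tU_t$ by $U_t=\{u>t\}$. It is smooth away from $p$, and $Du=-\nor/\kappa$. Regarding $\theta$ as a function on $\mathcal U\setminus\{p\}$ and using $\theta_s=\kappa$, we obtain
\begin{equation}\label{area}
d\theta\wedge du=dx\wedge dy.
\end{equation}

\subsection{Curvature bounds}
Where $\Gamma_t$ is the graph of a function $f(\xi,t)$ of bounded slope, $f_t=(\arctan f_\xi)_\xi$. The speed $|f_t|$ is then comparable to $\kappa$ and solves a uniformly parabolic equation in divergence form. We use the interior estimates, the Harnack inequality and the De Giorgi--Nash--Moser estimates for such equations freely; see \cite{Li}.

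To carry lower bounds up to the boundary we use $E(r,t)=\erfc(r/2\sqrt t)$. This solves $E_t=E_{rr}$ with $E(0,t)=1$ and $E(r,0)=0$, and it is positive, decreasing and convex in $r>0$.

\begin{lemma}\label{spread}
Let $\xi$ be a Euclidean coordinate. Suppose that, for $t\in[t_0,t_1]$, a continuously varying subarc of $\Gamma_t$ joins an endpoint to the line $\{\xi=\xi_0\}$, and that $\xi_s^2\ge\eta>0$ on it. If $\kappa\ge A$ at $\xi=\xi_0$ for these times, then $\kappa\ge A\,E(|\xi-\xi_0|,\eta(t-t_0))$ on the subarc.
\end{lemma}

\begin{proof}
By \eqref{evol}, the right hand side is a subsolution of $\partial_t-\partial_s^2$ with $\partial_n\le0$, while $\kappa$ is a supersolution with $\partial_n\kappa>0$.
\end{proof}

\begin{lemma}\label{compact}
Consider convex flows on $(-T_k,0)$, with $T_k\to\infty$, which contract at time $0$ to points $p_k\to p$. A subsequence converges smoothly on compact time intervals to an ancient solution which contracts to $p$ at time $0$.
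\end{lemma}

\begin{proof}
Fix $t_1<t_2<0$. The convex hull of an arc of $\Sigma$ through $p_k$ has area tending to infinity with the length of the arc. Since $|U^k_{t_1}|\le\pi|t_1|$, the arcs $\Sigma^k_{t_1}$ lie in a fixed compact set. For $t\ge t_1$ it follows that $\Theta\ge c$ and $\pi-\Theta\ge c|q_+-q_-|$. By \eqref{diam} the sets $U^k_{t_1}$ are uniformly bounded. Moreover $|U^k_{t_2}|\ge c|t_2|$, so $U^k_{t_2}$ contains a disc of a fixed radius $2\rho$.

Take the centre of this disc as origin and, following Tso \cite{Tso}, consider $P=\kappa/(\sigma-\rho)$. At an endpoint $\partial_n\log P\le\kappa_\Sigma-2\rho P$, and at an interior spatial maximum $\partial_tP\le P^2(2-\rho^2P)$. So $\kappa$ is uniformly bounded on compact subsets of $(t_1,t_2]$, and a subsequence converges smoothly. The limit has $p\in\overline U_t$ and $|U_t|\le\pi|t|$ for all $t<0$.
\end{proof}

\subsection{Self-similar arcs and their linear stability}\label{ss:self}
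Let $\beta>0$. A convex arc $S$ generates a free boundary flow $\sqrt{-2t}\,S$ in $\cone$ exactly when its support function satisfies
\begin{equation}\label{shrinker}
\sigma_{\theta\theta}+\sigma=1/\sigma,\qquad\sigma_\theta(0)=\sigma_\theta(\beta)=0.
\end{equation}
(For the forward behaviour of flows in an exact sector, see \cite{GuoHu}.) The nonconstant positive solutions of the differential equation are periodic and oscillate about $1$. Abresch and Langer \cite{AL} proved that the distance between consecutive critical points decreases strictly from $\pi/\sqrt2$ to $\pi/2$ as $\max\sigma$ increases from $1$ to $\infty$; see also \cite{An}.

Since $\beta<\pi$, the solutions of \eqref{shrinker} are therefore $\sigma\equiv1$ and, when $\frac\pi2<\beta<\frac\pi{\sqrt2}$, one increasing and one decreasing solution. The last two are the Abresch--Langer arcs. On them $(|X|^2)_\theta=2\sigma_\theta/\sigma$ does not vanish in the interior. Thus two distinct self-similar arcs cross exactly once, transversally, and have no common endpoint.

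Given a solution of \eqref{shrinker}, let $0=\lambda_0<\lambda_1<\cdots$ be the eigenvalues, and $\varphi_j$ the eigenfunctions, of
\begin{equation}\label{eigen}
-(\sigma^2\varphi_\theta)_\theta=\lambda\varphi,\qquad\varphi_\theta(0)=\varphi_\theta(\beta)=0.
\end{equation}

\begin{lemma}\label{spectrum}
We have $\lambda_2>2$, and $(\varphi_1)_\theta\ne0$ in $(0,\beta)$. If $\sigma\equiv1$ and $\beta<\pi/\sqrt2$, then $\lambda_1>2$.
\end{lemma}

\begin{proof}
For $\sigma\equiv1$ we have $\lambda_j=(j\pi/\beta)^2$. In general $h=\sigma\varphi$ solves
\[
h_{\theta\theta}+h+(\lambda-1)\sigma^{-2}h=0,
\]
and $\sigma_\theta$ solves this equation with $\lambda=2$. On an Abresch--Langer arc $\sigma_\theta$ has no interior zero, whereas $\varphi_2$ has two. Sturm comparison gives $\lambda_2>2$. Finally $\sigma^2(\varphi_1)_\theta=-\lambda_1\int_0^\theta\varphi_1$ has no interior zero, because $\varphi_1$ has mean zero and changes sign once.
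\end{proof}

\section{Backward asymptotics}

An ancient solution is entire exactly when both endpoints tend to infinity as $t\to-\infty$, that is, when $\alpha:=\lim_{t\to-\infty}\Theta$ equals $\beta$.

\begin{proposition}\label{types}
Every ancient solution is of one of the following kinds, where all limits are taken as $t\to-\infty$.
\begin{itemize}
\item \emph{Flat:} $\beta=0$ and the solution is entire.
\item \emph{Conical:} $\beta>0$, the solution is entire, and $\Gamma_t/\sqrt{-2t}$ converges to a self-similar arc. Position and normal angle converge uniformly, and the rescaled flows converge smoothly away from the endpoints.
\item \emph{Collapsed} at the lower end, or the mirror image of this: with $L=|q_-|$, we have $L/\sqrt{-t}\to\infty$ and $|q_+|=o(\sqrt{-t})$. The set $U_t$ lies in $\{x\le(1+o(1))L\}$ and within distance $o(\sqrt{-t})$ of the line $\R q_-$, and $\theta\to\pi/2$ uniformly on $\Gamma_t\cap\{x\le L/2\}$. Either $\beta=\pi/2$ and the solution is entire, or $\beta<\pi/2$ and it sweeps out $\Omega_*$.
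\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $T=0$, $p=0$ and $\alpha>0$. Then $|U_t|=(\alpha+o(1))|t|$.

\emph{Step 1: almost monotonicity.} Let $\Phi=|t|^{-1/2}e^{-|X|^2/4|t|}$. Huisken's computation \cite{Hu} (compare \cite{Bu}) gives
\[
\frac d{dt}\int_{\Gamma_t}\Phi\,ds=-\int_{\Gamma_t}\Big(\kappa-\frac\sigma{2|t|}\Big)^2\Phi\,ds+\sum_{q_\pm}\frac{X\cdot\nor_\Sigma}{2|t|}\Phi .
\]
At $q\in\Sigma$ we have $0\le q\cdot\nor_\Sigma\le\int|X|\,d\omega$, the integral being taken over the arc between $0$ and $q$. On that arc $|X|\le C|q|$. So the last term is at most
\[
|t|^{-3/2}\int_\Sigma|X|e^{-c|X|^2/|t|}\,d\omega,
\]
whose integral over $t<0$ is $C\int_\Sigma d\omega<\infty$. Since $\int_{\Gamma_t}\Phi\,ds$ is bounded by convexity,
\begin{equation}\label{finite}
\int_{-\infty}^{-1}\int_{\Gamma_t}\Big(\kappa-\frac\sigma{2|t|}\Big)^2\Phi\,ds\,dt<\infty.
\end{equation}

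\emph{Step 2: bounded limits.} Suppose that $R_k\to\infty$ and that the sets $K^k_t=R_k^{-1}U_{R_k^2t}$ are uniformly bounded for $t=-1$. They then contain discs of a fixed size, and their areas tend to $\alpha|t|$, so they are bounded for each $t<0$. By monotonicity in $t$, a subsequence converges to a continuous family of convex bodies $K_t\subset\cone$ of area $\alpha|t|$. In particular $\beta>0$. We may assume that the rescaled arcs $\Sigma_t$ converge to $[0,a(t)]e(0)\cup[0,b(t)]e(\beta)$, with $a,b$ monotone. Let $\gamma_t$ be the rest of $\partial K_t$, which is a connected arc.

Let $t$ be a point of continuity of $a$ and $b$. Near any point of $\gamma_t$, and for times near $t$, the rescaled flows are graphs of bounded slope, so they converge smoothly. By \eqref{finite}, $\kappa=\sigma/2|t|$ on $\gamma_t$. Differentiating in $s$ gives $\kappa=ce^{|X|^2/4|t|}$ for a constant $c$. Also
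\[
\alpha|t|=|K_t|=\frac12\int_{\gamma_t}\sigma\,ds=|t|\int_{\gamma_t}\kappa\,ds,
\]
so $c>0$. Hence $|X|\ge\sigma\ge2c|t|$ on $\gamma_t$, and $a(t),b(t)>0$. The solution is therefore entire, and $\alpha=\beta$. The normal angles of $\gamma_t$ lie in $[0,\beta]$ and its total curvature is $\beta$, so it meets both edges orthogonally. Thus $\gamma_t/\sqrt{2|t|}$ solves \eqref{shrinker}. By continuity it is the same arc for all $t$. The normal angles converge uniformly because they are monotone along each curve and $[\theta_-,\theta_+]\to[0,\beta]$.

There are finitely many self-similar arcs, and the limit set of a continuous path is connected. So either the solution is conical, or $\diam U_t/\sqrt{|t|}\to\infty$.

\emph{Step 3: collapse.} In the second case $\max|q_\pm|/\sqrt{|t|}\to\infty$, by \eqref{diam}. Either one endpoint stays bounded, or $\beta=\alpha>0$ and the triangle with vertices $0,q_-,q_+$ shows that $|q_-||q_+|\le C|t|$. After a reflection we therefore have $L/\sqrt{|t|}\to\infty$ and $|q_+|=o(\sqrt{|t|})$. By convexity $U_t$ lies within distance $2\pi|t|/L$ of the line $\R q_-$, whose direction tends to $e(0)$. The bound on $x$ follows from $\theta_-\to0$.

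Since $0,q_-\in\overline U_t$, convexity also shows that $\Gamma_t$ crosses each line $\{x=c\}$ with $\sqrt{|t|}\le c\le L/2$ exactly once, at an angle $\theta=\frac\pi2+o(1)$. For $t\in[2t_0,t_0]$, the area of $U_t\cap\{x<\sqrt{2|t_0|}\}$ is $o(|t_0|)$, and its time derivative is $-(\theta_+-\frac\pi2)+o(1)$. Hence $\theta_+\to\pi/2$ and $\alpha=\pi/2$. If the solution is not entire, then $\beta<\pi/2$ and $q_+\to q_*$. In that case $\mathcal U$ lies below the normal line at $q_*$ and contains the convex hull of the part of $\Sigma$ beyond $q_*$, so the solution sweeps out $\Omega_*$.
\end{proof}

\section{The difference of two arrival times}

Let $u$ and $v$ be the arrival times of two ancient solutions, with regions $U_t$ and $V_t$. We label other quantities by $u$ or $v$, and put
\[
w=u-v,\qquad z=\theta_u-\theta_v.
\]
We regard $w$ as a function on the moving curve $\Gamma^u_t$, with $w=+\infty$ where $v$ is undefined. Thus $w<0$ at points of $V_t$, and $w>0$ outside $\overline V_t$.

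Where $v$ is smooth, $w_s=-Dv\cdot\tang_u$, that is,
\begin{equation}\label{ws}
\sin z=-\kappa_vw_s.
\end{equation}
In particular $w_s=0$ at the endpoints. Any function $\psi(X)$ satisfies $(\partial_t-\partial_s^2)\psi=-D^2\psi(\tang,\tang)$ along a flow. So $D^2v(\tang_v,\tang_v)=-1$, and
\[
(\partial_t-\partial_s^2)w=D^2v(\tang_u,\tang_u)-D^2v(\tang_v,\tang_v).
\]
Substituting $\tang_u=\cos z\,\tang_v-\sin z\,\nor_v$ and using \eqref{ws}, we find
\begin{equation}\label{weq}
\begin{gathered}
w_t=w_{ss}+bw_s,\\
b=\kappa_v\big[2\cos z\,D^2v(\tang_v,\nor_v)+\sin z\,\big(D^2v(\tang_v,\tang_v)-D^2v(\nor_v,\nor_v)\big)\big].
\end{gathered}
\end{equation}

Suppose that $U_t$ contains the extinction point of $v$. Comparison with time translates gives
\begin{equation}\label{maxp}
\sup_{U_t}|w|\le\max_{\Gamma^u_t}|w|.
\end{equation}
If also $T_u=T_v$, then $w$ vanishes somewhere on $\Gamma^u_t$, since otherwise $U_t$ and $V_t$ would be strictly nested.

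\begin{lemma}\label{lap}
Let $t_0<\min\{T_u,T_v\}$. Every component of $\{w\ne0\}$ in the half-strip $\{u\le t_0\}$ reaches arbitrarily early times. Consequently, an alternating sequence of signs taken by $w$ along $\Gamma^u_{t_0}$ is also taken, in the same order, along each earlier curve. The components containing the terms of such a sequence, other than the first and the last, do not meet $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $t_*=\inf_Du$ is finite for a component $D$. Then $w=0$ on $\overline D\cap\Gamma^u_{t_*}$. For times near $t_*$, the function $w$ is therefore small on $\overline D$, so it is smooth there and solves \eqref{weq}. The maximum principle gives $w=0$ on this part of $D$, which is absurd. The other claims follow from the Jordan curve theorem, because paths in components of opposite sign are disjoint.
\end{proof}

\begin{lemma}\label{energy}
Suppose that on $Z=\{t_0\le u\le t_0+7h\}$ both arrival times are smooth, $|z|<\pi$ and $|w|\le\eps\le h$. Then, for an absolute constant $C$,
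\[
\int_{t_0+3h}^{t_0+4h}\int_{\Gamma^u_t}\kappa_vw_s^2\,ds\,dt\le C\eps^2\,\Theta_u(t_0+7h).
\]
\end{lemma}

\begin{proof}
Choose $\chi$ with $0\le\chi'\le1$ and $|\chi''|\le2/h$, such that $\chi'=1$ on $[t_0+2h,t_0+5h]$ and $\chi'=0$ outside $[t_0+h,t_0+6h]$. Let $F(u,v)=\frac12(\chi(u)-\chi(v))^2$. By \eqref{area} for both solutions,
\[
d\,(F\,d\theta_u+zF_v\,dv)=-(F_u+F_v)\,dX+zF_{uv}\,du\wedge dv,
\]
and $du\wedge dv=-\frac{\sin z}{\kappa_u\kappa_v}\,dX$. The functions $F$ and $F_v$ vanish on the two level curves bounding $Z$. On $\Sigma$ we have $z=0$ and $d\theta_u=d\omega$. Stokes' theorem gives the identity
\[
\int_Z\chi'(u)\chi'(v)\frac{z\sin z}{\kappa_u\kappa_v}\,dX=\int_Z\big(\chi(u)-\chi(v)\big)\big(\chi'(u)-\chi'(v)\big)\,dX+\int_{\Sigma\cap Z}F\,d\omega .
\]
Both $|Z|/7h$ and $\int_{\Sigma\cap Z}d\omega$ are at most $\Theta_u(t_0+7h)$, which bounds the right hand side. On the left use $z\sin z\ge\sin^2z$, \eqref{ws} and $dX=\kappa_u\,ds\,dt$.
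\end{proof}

\section{Uniqueness}

\begin{theorem}\label{once}
For any two ancient solutions and any $t<\min\{T_u,T_v\}$, the function $w$ changes sign at most once on $\Gamma^u_t$. If both solutions are flat, or both are round and $\beta<\pi/\sqrt2$, then they differ by a time translation.
\end{theorem}

By Lemma \ref{lap}, it suffices to prove the first assertion along some sequence $t\to-\infty$. We go through the cases of Proposition \ref{types}.

\subsection{Solutions with different asymptotics}
By \eqref{ws}, it is enough to show that $\sin z$ has the same strict sign at all points of $\Gamma^u_t\cap\Gamma^v_t$ when $t$ is early. This condition is symmetric in $u$ and $v$. For conical solutions with different limits it follows from Section \ref{ss:self}. Otherwise we may assume that $u$ is collapsed at the lower end.

If $v$ is conical, the rescaled intersection points approach the lower endpoint of its limit arc, so $z\to\pi/2$. If $v$ is collapsed at the upper end and $\beta>0$, the intersection points have $|X|=o(\sqrt{-t})$, so $z\to\pi-\beta$. If $v$ is collapsed at the upper end and $\beta=0$, the curves are disjoint.

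Finally, if $v$ is flat, then $\theta_v\to0$ and $|V_t|=o(|t|)$. If the nearly vertical curve $\Gamma^v_t$ reached $\{x\ge L/2\}$, then $V_t$ would contain $\overline\Omega\cap\{x\le L/4\}$. This set contains a copy of $U_t$ scaled by $1/5$, whose area is at least $c|t|$. So the intersection points lie in $\{x<L/2\}$, and $z\to\pi/2$.

\subsection{Conical solutions with the same limit}
Let $\sigma$ be the support function of the common limit, and assume $u\ne v$. By \eqref{maxp}, $N(t)=\max_{\Gamma^u_t}|w|$ is positive and nonincreasing for early $t$, and the common limit gives $N(t)=o(|t|)$. Choose $t_k$ maximising $N(t)/|t|$ over $t\le-k$. Rescale both flows parabolically so that $t_k$ becomes $-1$, and put $\eps_k=N(t_k)/|t_k|\to0$. For the rescaled flows, $W_k=w/\eps_k$ satisfies
\begin{equation}\label{Wk}
|W_k|\le\max\{1,|t|\}\ \text{ for }t<0,\qquad\max_{\Gamma^u_t}|W_k|\ge1\ \text{ for }t\le-1.
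\end{equation}
By \eqref{weq} and interior estimates, a subsequence converges locally smoothly to a function $W(\theta,t)$ on $(0,\beta)\times(-\infty,0)$. By \eqref{ws}, $z/\eps_k\to-\sigma^2W_\theta/2|t|$ there.

On each compact time interval $I$, we have $z\to0$ uniformly, and Lemma \ref{spread}, applied from the bisector of $\cone$, gives $\kappa_v\ge c$ up to the boundary. Lemma \ref{energy} then yields
\begin{equation}\label{H1}
\int_I\int_{\Gamma^u_t}(W_k)_s^2\,ds\,dt\le C(I).
\end{equation}
In particular $W\in L^2(I;H^1(0,\beta))$.

To find the boundary condition, let $H(\theta,t)=\chi(t)\varphi(\theta)$, where $\chi\in C_c^\infty(-\infty,0)$, $\varphi\in C^\infty(\R)$, and $\varphi'$ has compact support in $(0,\beta)$. By \eqref{area}, $\int H(\theta_u,u)\,dX$ is the integral of $H$ over $\{\theta_-^u(t)<\theta<\theta_+^u(t)\}$. This region is bounded by the graphs of $u|_\Sigma$, viewed as a function of $\omega$ or of $\omega+\pi$. The same holds for $v$. Hence
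\[
\Big|\int H(\theta_u,u)-H(\theta_v,v)\,dX\Big|\le C\int_{\Sigma'}|w|\,d\omega=o(\eps_k),
\]
where $\Sigma'$ is the part of the rescaled boundary in a fixed annulus, whose total turning tends to zero. The difference $H(\theta_u,v)-H(\theta_v,v)$ is supported in the region of smooth convergence, and $H(\theta_u,u)-H(\theta_u,v)=O(\eps_k)$ everywhere. Dividing by $\eps_k$ and passing to the limit gives
\[
\int_{-\infty}^0\int_0^\beta\Big(H_tW-\frac{\sigma^2}{2|t|}H_\theta W_\theta\Big)d\theta\,dt=0.
\]
The admissible $\varphi$ are dense in $H^1(0,\beta)$, so we may take $\varphi=\varphi_j$ from \eqref{eigen}. It follows that $\int W\varphi_j\,d\theta$ is a multiple of $|t|^{\lambda_j/2}$. By \eqref{Wk} and Lemma \ref{spectrum},
\[
W=c_0+c_1|t|^{\lambda_1/2}\varphi_1,\qquad\text{with }c_1=0\text{ if }\lambda_1>2.
\]

By \eqref{H1} and Fatou's lemma, for almost every $t\in(-2,-1)$ a subsequence of $W_k(\cdot,t)$ is bounded in $H^1$, and so converges uniformly up to the endpoints. By \eqref{Wk}, $W\not\equiv0$. Choose such a $t$ at which $W$ vanishes at neither endpoint. Then $W(\cdot,t)$ has at most one zero, and it is simple. So the same holds for $W_k(\cdot,t)$, for large $k$ in the subsequence, as required.

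If $\lambda_1>2$, then $W_k(\cdot,t)$ has no zero, which forces $T_u\neq T_v$. Thus two round solutions with the same extinction time coincide when $\beta<\pi/\sqrt2$.

\subsection{Flat solutions}
Let $\beta=0$, let both solutions be entire, and translate time so that $T_u=T_v$. We show that $w\equiv0$.

For large $x$, let $\ell(x)$ be the length of the vertical chord of $\Omega$ at $x$, and let $\vartheta(x)$ be the value of $\theta_+-\theta_-$ for its endpoints. Then $\vartheta$ decreases to $0$ and $0<\ell'\le2\vartheta$. For a large absolute constant $K$, to be fixed below, define
\[
x_{j+1}=x_j+K\ell_j\vartheta_j,\qquad\ell_j=\ell(x_j),\quad\vartheta_j=\vartheta(x_j),\qquad M_j=\sup_{\{x\le x_j\}}|w|.
\]
Then $x_j\to\infty$ and $\ell_{j+1}\le(1+2K\vartheta_j^2)\ell_j$, so $\ell_j=e^{o(j)}$.

Call $j$ \emph{good} if $\vartheta_{j+1}\ge\vartheta_j/2$. There are infinitely many good $n$ such that at least half of the indices up to $n$ are good. Indeed, otherwise $\vartheta_j$ would decay exponentially and $x_j$ would be bounded. We claim that, for all large good $j$,
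\begin{equation}\label{contract}
M_j\le\tfrac12\min\{M_{j+1},24\ell_j^2\}.
\end{equation}
Since $M_j$ is nondecreasing, this gives $M_{j}\le C_j2^{-n/2}e^{o(n)}$ for infinitely many $n$, and hence $w\equiv0$.

To prove \eqref{contract}, write $\ell=\ell_j$, $\vartheta=\vartheta_j$ and $h=\ell\vartheta$. For large $j$, the width of $\Omega$ is $(1+o(1))\ell$ on $[x_j,x_{j+1}+4h]$. A level curve of $u$ or $v$ lying in $\{x\ge x_j\}$ is a graph over $y$ with slope at most $\tan\vartheta$. If it also meets $\{x\le x_{j+1}\}$, then $x$ varies by at most $2h$ along it. This applies to the first curve to touch $\{x=x_j\}$, so all later curves lie in $\{x\le x_j+2h\}$. Consequently, every level curve which meets
\[
S=\{x_j+3h\le x\le x_{j+1}-3h\}
\]
lies in $\{x_j\le x\le x_{j+1}\}$, has $x$-oscillation at most $2h$, and has $\vartheta/2\le\Theta\le\vartheta$.

Let $X,X'\in S$ have $x$-coordinates differing by $mh$. The area between their level curves is $\int\Theta\,dt$, so
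\begin{equation}\label{clock}
(m-4)\ell^2\le|u(X)-u(X')|\le4(m+4)\ell^2,
\end{equation}
and likewise for $v$. As $w$ vanishes somewhere on each $\Gamma^u_t\subset S$, we get $|w|\le24\ell^2$ on these curves.

By \eqref{clock}, $\Gamma^v_t$ advances by at least $h$ along the midline of the chord at $x_j$ in each period $20\ell^2$ that it spends in $S$. The Harnack inequality and Lemma \ref{spread} give $\kappa_v\ge c\vartheta/\ell$ on the whole curve once it has spent time $C\ell^2$ in $S$. By \eqref{clock} again, this bound holds on $\{x_j+5h\le x\le x_{j+1}-C'h\}$. The constants $c,C,C'$ are absolute.

If $K$ is large, $\Gamma^u_t$ stays in this last set for a time $K\ell^2/2$. Apply Lemma \ref{energy} on that time interval with $\eps=\min\{M_{j+1},24\ell^2\}$. It provides a time at which
\[
\max_{\Gamma^u_t}w^2\le2\ell\int_{\Gamma^u_t}w_s^2\,ds\le2\ell\cdot\frac{\ell}{c\vartheta}\cdot\frac{C\eps^2\vartheta}{K\ell^2}\le\frac{\eps^2}4,
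\]
provided $K$ is large enough. Now \eqref{maxp} gives \eqref{contract}.

\subsection{Solutions collapsed at the same end}
Suppose that both solutions are collapsed at the lower end. They then sweep out the same set $\mathcal U$. We use $\xi=X\cdot e(-\frac\pi4)$ as abscissa and $X\cdot e(\frac\pi4)$ as height.

At early times $\theta\in[-\frac\pi{12},\frac{7\pi}{12}]$. The curves are then graphs of concave functions $f^u(\xi,t)$ and $f^v(\xi,t)$, with slope $\tan(\theta-\frac\pi4)\in[-\sqrt3,\sqrt3]$ and left endpoint $q_+$. The arc $\Sigma\cap\mathcal U$ is also a graph, along which $q_+$ moves to the right. Since $\theta\le\theta_+$, and $\theta_+$ increases as $q_+$ moves to the right, any two overlapping curves of these families satisfy:
\begin{equation}\label{slopes}
\parbox{0.82\textwidth}{at the left end of their common interval, a curve which ends there has slope at least that of the other.}
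\end{equation}

The sign changes of $w$ are those of $g=f^u-f^v$ on the common interval. There
\begin{equation}\label{geq}
g_t=(ag_\xi)_\xi,\qquad a=\int_0^1\frac{d\tau}{1+(f^v_\xi+\tau g_\xi)^2}\in[\tfrac14,1].
\end{equation}
We set $a=\frac12$ elsewhere.

Suppose for a contradiction that $g$ has at least two sign changes at all early times. Translate time so that all of the above holds for $t\le0$. To work \emph{at scale $R$} means to replace $f(\xi,t)$ by $R^{-1}f(R\xi,R^2t)$. By Proposition \ref{types}, as $R\to\infty$ the left endpoints tend to $0$, uniformly on bounded time intervals, and $f^u,f^v\to\xi$ locally smoothly in $\{\xi>0,\ t<0\}$. The slopes tend to $1$ up to the left endpoints. In particular $a\to\frac12$ almost everywhere. Let $Q=[-1,1]\times[-1,0]$.

We first show that a lens between the two curves must look like a wedge on most scales.

\begin{lemma}\label{lens}
Let $G$ equal $|g|$ on a nonempty union of components of $\{w\ne0\}\cap\{u\le0\}$ which do not meet $\Sigma$, and let $G=0$ elsewhere. Let $J\subset\N$ have positive upper density. Then there are $j_k\to\infty$ in $J$ and $\mu_k>0$ such that, at scale $4^{j_k}$, the functions $G_k=G/\mu_k$ satisfy
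\begin{equation}\label{wedge}
G_k\le\xi^++o(1)\ \text{ on }Q,\qquad\int_0^1|\xi-G_k(\xi,-\tfrac18)|\,d\xi\to0.
\end{equation}
\end{lemma}

\begin{proof}
The function $G$ is a weak subsolution of \eqref{geq} on $\R\times(-\infty,0]$. Consider any scales tending to infinity and any $\mu_k$ with $G_k\le1+o(1)$ on $Q$. Fix $t_1\in[-1,-\frac18]$, and pass to a subsequence so that $G_k(\cdot,t_1)\rightharpoonup\psi$. We claim that
\begin{equation}\label{caloric}
G_k\le\Psi+o(1)\quad\text{on }Q'=[-\tfrac14,\tfrac14]\times[-\tfrac1{16},0].
\end{equation}
Here $\Psi_t=\frac12\Psi_{\xi\xi}$ for $0<\xi<1$, with $\Psi(\cdot,t_1)=\psi$, $\Psi(1,t)=1$, and $\Psi=0$ for $\xi\le0$.

Indeed, on $Q$ the function $G_k$ vanishes for $\xi\le-\delta_k$, where $\delta_k\to0$. So it lies below the solution of the rescaled equation \eqref{geq} on $[-\delta_k,1]\times[t_1,0]$ with the same initial values and with lateral values $0$ and $1+o(1)$. By the energy estimate and the De Giorgi--Nash--Moser estimate up to the lateral boundary, these solutions converge to $\Psi$ uniformly away from $t=t_1$. This proves \eqref{caloric}. Taking $t_1=-1$, we obtain:
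\begin{itemize}
\item[(a)] if $G_k\le1$ on $Q$, then $G_k\le C_0\xi^++o(1)$ on $Q'$, with $C_0\ge1$ absolute.
\end{itemize}

Suppose that the lemma fails. By a diagonal argument there is $c_1>0$ such that, along every sequence in $J$ satisfying the first condition in \eqref{wedge}, the integral is eventually at least $c_1$. Taking $t_1=-\frac18$, we see that $\xi-\Psi$ is a nonnegative solution with zero lateral values, whose initial values are at most $1$ and have integral at least $c_1$. So there is $c\in(0,1)$ such that:
\begin{itemize}
\item[(b)] if $j_k\in J$ and $G_k\le\xi^++o(1)$ on $Q$, then $G_k\le(1-c)\xi^++o(1)$ on $Q'$.
\end{itemize}

Let $m_j$ be the supremum of $G$ over $Q$ at scale $4^j$. It is positive for large $j$, and bounded because the slopes are bounded. Note that $Q'$ at scale $4^j$ is $Q$ at scale $4^{j-1}$, and that linear bounds are scale invariant. Fix $n$. We apply (a) at scale $4^{i+n}$, and then (b) at each intermediate scale belonging to $J$. Since $J$ can meet $(i,i+n)$ in only finitely many patterns, this gives
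\[
m_i\le2C_0(1-c)^{\#(J\cap(i,i+n))}\,m_{i+n}\qquad\text{for all large }i.
\]
Multiplying over consecutive blocks, we find that the upper density of $J$ is at most
\[
\frac1n\Big(1+\frac{\log 2C_0}{|\log(1-c)|}\Big).
\]
This is a contradiction for large $n$.
\end{proof}

Suppose that $g$ has three sign changes at some time, which we may take to be $0$. By Lemma \ref{lap}, two distinct components of $\{w\neq0\}$ avoid $\Sigma$. At each scale, one of the two corresponding functions $G(\cdot,-\frac18)$ vanishes on at least half of $[0,1]$. For one of them this happens on a set of scales of positive upper density, contradicting Lemma \ref{lens}.

So there are exactly two sign changes for each $t\le0$. Exchanging $u$ and $v$ if necessary, we may assume that the signs are $(-,+,-)$. In particular $q_+^u(t)$ lies weakly to the right of $q^v_+(t)$.

Let $N(t)$ be the maximum of $v-u$ over the part of $\Gamma^u_t$ to the left of $\{w>0\}$. It is positive and at most $T_v-t$, and it is nonincreasing by \eqref{weq}. Hence
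\[
J=\{j:N(-16^j)\le16^2N(-16^{j-1})\}
\]
has lower density at least $\frac12$. Apply Lemma \ref{lens} to this $J$ and to $G=g^+$. We work at scale $4^{j_k}$, rescale $N$ accordingly, and drop the index $k$. Then
\begin{equation}\label{doubling}
N(-1)\le16^2N(-\tfrac1{16}).
\end{equation}
For suitable constants $\delta\to0$, the function $\xi+\delta-g/\mu$ is nonnegative for $\xi\ge0$ in $Q$. It solves \eqref{geq} up to the error $a_\xi$, which tends to $0$ locally uniformly in $\{\xi>0,\ t<0\}$. By \eqref{wedge} and the Harnack inequality,
\begin{equation}\label{linear}
g/\mu\to\xi\quad\text{locally uniformly in }(0,1)\times(-1,-\tfrac18).
\end{equation}
We show that this contradicts \eqref{doubling}. The assertions of the following steps concern the parts of the curves in $\{\xi\le\frac12\}$, and $c$ denotes positive constants independent of $k$.

\emph{Step 1: every fixed interval in $[-0.9,-0.2]$ contains a time at which $g\ge-o(\mu)$.} Let $\varphi=(1+g/\mu)^+\le3$, and let $\chi(\xi)$ be a cutoff function equal to $1$ for $\xi\le\frac12$ and to $0$ near $\xi=1$. The left end of the common interval moves to the right, and $g_\xi\ge0$ there by \eqref{slopes}. So both boundary terms in the derivative of $\int\varphi^2\chi^2\,d\xi$ are nonpositive, and
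\[
\frac d{dt}\int\varphi^2\chi^2\,d\xi\le-\frac14\int\varphi_\xi^2\chi^2\,d\xi+C.
\]
Each fixed interval therefore contains a time at which $\varphi$ is bounded in $C^{1/2}$ up to the left end. At that time \eqref{linear} gives $\varphi\ge1-o(1)$.

\emph{Step 2: $\kappa_v\ge c\mu$ for $t\in[-0.65,-0.2]$.} The endpoint of $\Gamma^u$ passed through $q_+^v(t)$ no later than time $t$. So $\Gamma^u_t$ lies below the normal line of $\Sigma$ at that point, which is the end tangent of $\Gamma^v_t$. Since $g(\frac12,t)\ge\mu/4$, it follows that
\begin{equation}\label{turn}
\theta_+^v(t)-\theta_v(\tfrac12,t)\ge c\mu\qquad\text{for }t\in[-0.9,-0.2].
\end{equation}
By the Harnack inequality and Lemma \ref{spread}, it suffices to show that $\kappa_v(\frac12,-0.7)\ge c\mu$. If this fails, then along a subsequence $\kappa_v$ and $\partial_s\kappa_v$ are $o(\mu)$ on $[\frac14,\frac12]\times[-0.9,-0.8]$, by the Harnack inequality and interior estimates. Thus $\theta_v=\theta_0+o(\mu)$ there, for constants $\theta_0$. The function
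\[
\psi=E\big(\xi+1,\tfrac14(t+0.9)\big)-E\big(\tfrac32,\tfrac14(t+0.9)\big)\le1
\]
is a subsolution of $\partial_t-\partial_s^2$ which vanishes at $\xi=\frac12$ and at $t=-0.9$. By \eqref{evol}, \eqref{turn} and the monotonicity of $\theta_v$ along the curve, the maximum principle gives $\theta_v\ge\theta_0-o(\mu)+c\mu\psi$ for $t\in[-0.9,-0.8]$. This is a contradiction at $(\frac14,-0.8)$.

\emph{Step 3: an improved bound.} Take $t_1\in[-0.65,-0.6]$ as in Step 1, and put $n=N(t_1)$. At time $t_1$, the graph of $f^v$ lies at most $o(\mu)$ above that of $f^u$. By Step 2 it descends with speed at least $c\mu$, so $n=o(1)$. We claim that
\begin{equation}\label{improved}
\kappa_v\ge c\mu/n\qquad\text{for }t\in[-0.4,-0.2].
\end{equation}

For $t\in[t_1,-\frac12]$ put $\tilde f=f^v(\cdot,t+n)$ and $h=f^u-\tilde f$. Since $N(t)\le n$, we have $h\ge0$, and the common interval begins at the endpoint of $\tilde f$. There $h_\xi\le0$, by \eqref{slopes}. Moreover $h\ge g\ge\mu/4$ at $\xi=\frac12$, and
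\[
h_t=\frac{h_{\xi\xi}}{1+(f^u_\xi)^2}+\tilde f_{\xi\xi}\Big(\frac1{1+(f^u_\xi)^2}-\frac1{1+\tilde f_\xi^2}\Big).
\]
The last term is nonnegative wherever $h_\xi\ge0$, because $\tilde f$ is concave and the slopes are positive. The maximum principle gives
\[
h\ge\tfrac\mu4E\big(\tfrac12-\xi,\tfrac14(t-t_1)\big).
\]
So $h\ge c_2\mu$ at $t=-\frac12$, for some fixed $c_2\in(0,\frac14)$. At $\xi=c_2/2$, \eqref{linear} now gives
\[
f^v(\xi,-\tfrac12)-f^v(\xi,-\tfrac12+n)=h-g\ge c_2\mu/3.
\]
Hence $\kappa_v\ge c\mu/n$ at this $\xi$ at some time $-\frac12+o(1)$. The Harnack inequality and Lemma \ref{spread} yield \eqref{improved}.

\emph{Step 4: conclusion.} Take $t_2\in[-0.4,-0.3]$ as in Step 1. Arguing as at the start of Step 3, now with \eqref{improved}, we get $N(t_2)=o(n)$. But \eqref{doubling} and monotonicity give $n\le16^2N(t_2)$. This contradiction completes the proof of Theorem \ref{once}. \qed

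\subsection{The extinction point}

\begin{proposition}\label{unique}
Two ancient solutions with the same extinction point and extinction time coincide.
\end{proposition}

\begin{proof}
Let $T=0$ and $p=0$, and suppose $u\ne v$. Both flows converge to the same semicircle after rescaling. So, for $t$ near $0$, the function $w$ is smooth on $\Gamma^u_t$ and
\begin{equation}\label{small}
\max_{\Gamma^u_t}|w|=o(|t|).
\end{equation}
Theorem \ref{once}, applied to the time translates of $v$, shows that $w$ is monotone on these curves. If $w$ were constant on one of them, the constant would be zero because the extinction times agree. Backward uniqueness for \eqref{weq} would then give $u=v$. So the direction of monotonicity does not change, and by the strong maximum principle $\zeta=\pm w_\theta$ is positive in the interior.

Use the variables $\theta$ and $\tau=-\frac12\log(-t)$. Equation \eqref{weq} gives
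\[
\zeta_\tau=(A\zeta_\theta+B\zeta)_\theta,\qquad A=2|t|\kappa_u^2,\quad B=2|t|\kappa_ub.
\]
Let $\theta_0$ be the angle of the inward normal at $p$. On $\{|\theta-\theta_0|\le\frac{5\pi}{12}\}$ the rescaled arrival times converge smoothly to $-|X|^2/2$. Hence $A\to1$ and $B\to0$ in $C^1$ there.

On this interval let $\varphi=\cos^{6/5}\big(\frac65(\theta-\theta_0)\big)$. With $m=\tan\big(\frac65(\theta-\theta_0)\big)$,
\[
\varphi'/\varphi=-1.44\,m,\qquad\varphi''/\varphi=1.728\,(m^2/5-1).
\]
So $e^{-1.8\tau}\varphi$ is a subsolution for large $\tau$, and it vanishes at the ends of the interval. Therefore $\zeta\ge c|t|^{0.9}\varphi$, which contradicts \eqref{small}.
\end{proof}

\section{Existence}

As in \cite{BL1,BBC}, we obtain ancient solutions as limits of long-lived ones. Call a pair $q_\pm\in\Sigma$ \emph{admissible} if its chord makes acute angles with the arc of $\Sigma$ which it cuts off. This holds whenever that arc turns by less than $\pi/2$. The chord and the two normal lines then bound a triangle. Conics in this triangle, tangent to the normals at $q_\pm$ and close to the chord, are convex initial arcs in $\Omega$. Two initial arcs with the same endpoints are joined by interpolating their support functions. So any path of admissible pairs carries a continuous family of initial arcs, starting from a prescribed one.

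The extinction point varies continuously in such a family. Indeed, $\min\kappa$ is nondecreasing in time, so for any $\delta>0$ the flows of sufficiently close members satisfy $U_{t+\delta}\subset V_t$ and $V_{t+\delta}\subset U_t$.

\subsection{Entire solutions}

\begin{lemma}\label{allp}
If $\beta\ge\pi/2$, every $p\in\Sigma$ is the extinction point of an ancient solution.
\end{lemma}

\begin{proof}
All pairs are admissible. Slide an arc of $\Sigma$ of length $k$ from one side of $p$ to the other. The extinction point always lies inside the arc, so it equals $p$ for some member of the family. The area enclosed by this member, and hence its lifetime, tends to infinity with $k$. Apply Lemma \ref{compact}.
\end{proof}

\begin{lemma}\label{round}
If $\beta<\pi/\sqrt2$, there is an entire ancient solution, which is round if $\beta>0$.
\end{lemma}

\begin{proof}
Let $(r,\phi)$ be polar coordinates. We first choose initial arcs enclosing $0$, with $\min r\to\infty$ and $\max|\theta-\phi|\to0$. If $\beta=0$, take arcs close to distant vertical chords. If $\beta>0$, take $|q_\pm|=k$. The associated triangles converge after scaling to the one circumscribed about the circular arc, and we use the corresponding affine images of that arc.

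Fix $\eta\in(0,\frac\pi4)$. A half-period of an Abresch--Langer curve of small amplitude spans an angle greater than $\beta$. Place it so that it spans an open sector containing $\cone\setminus\{0\}$, and let $v$ be the arrival time of its homothetic flow. We can arrange that $0<\theta_v-\phi<\eta$ in this sector. Along the ends of $\Sigma$, the angles $\theta_\pm$ differ from $\phi$ by $o(1)$. So there is $R\ge1/\eta$ such that $v$ is defined on $\overline\Omega\setminus B_R$, and such that $z=\theta-\theta_v\in(-\pi,0)$ at the endpoints of our flows as long as they avoid $B_R$. For large $k$, the same holds along the initial arc.

The derivation of \eqref{ws} and \eqref{weq} was local, so $w_s$ solves a linear parabolic equation. It is positive initially and at the endpoints, so it stays positive. Thus $\theta<\phi+\eta$ until the flow meets $B_R$. The mirror image barrier gives $\theta>\phi-\eta$.

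Since $|d\log r/d\phi|\le\tan\eta$, each flow lies in $B_{CR}$ when it first meets $B_R$. So the extinction points are bounded, and Lemma \ref{compact} gives an ancient limit. Its area tends to infinity as $t\to-\infty$. Hence, for every $\eta$, its sufficiently early curves avoid $B_R$ and satisfy $|\theta-\phi|\le\eta$. The claim now follows from Proposition \ref{types}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{types} and \ref{unique}, Theorem \ref{once}, Lemmas \ref{allp} and \ref{round}, and the list of self-similar arcs. This proves everything except the matching of sides in (ii) and (iii).

For that, let $v$ be the round solution, let $u$ have its extinction point on the lower side of $p_0$, and let $T_u=T_v$. The arcs $\Sigma^u_t$ and $\Sigma^v_t$ overlap at early times and are disjoint at late times. Just before they separate, $w>0$ at $q^u_-$ and $w<0$ at $q^u_+$. By Lemma \ref{lap} and Theorem \ref{once}, $q_-^u(t)\notin V_t$ for all earlier $t$. So $u$ is not collapsed at the upper end, and it is not asymptotic to the Abresch--Langer arc which reaches farther along the upper edge. As it is not round, only the stated possibility remains.
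\end{proof}

\subsection{Solutions which are not entire}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is part of Proposition \ref{types}. Consider the lower end. Let $\Sigma_*=\{\omega>-\frac\pi2\}$, and let $P\subset\Sigma_*$ be the set of extinction points in question. An ancient solution sweeps out $\Omega_*$ exactly when $\Sigma_t\subset\overline{\Sigma_*}$ for all $t$. So $P$ is closed in $\Sigma$, by Lemma \ref{compact}.

All pairs in $\Sigma_*$ are admissible. Let $p\in P$ and let $p'$ lie beyond $p$. Take an early curve of the solution ending at $p$, and deform it by sliding $q_+$ to $p'$ while fixing $q_-$. Some member of this family contracts to $p'$, and its lifetime tends to infinity with $|q_-|$. Thus $p'\in P$, and $P$ is empty or a closed half-line.

Now put the origin at $q_*$, and let $Y=-y$ and $\lambda=\pi/2d\ge0$. Then $\Omega_*\subset\{x>0,\ 0<Y<d\}$. At an endpoint $q_+$ tending to $q_*$, the curve satisfies
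\begin{equation}\label{robin}
dY/dx=-(\kappa_*+o(1))Y.
\end{equation}
For a function $\psi(x,t)$ we have, by \eqref{evol},
\begin{equation}\label{barrier}
(\partial_t-\partial_s^2)(\psi-Y)=\psi_t-x_s^2\psi_{xx}.
\end{equation}

\emph{Existence when $\kappa_*<\lambda$.} Choose $\kappa_*<\nu<\mu<\lambda$, and let
\[
\psi=e^{\mu^2t}\big(\cosh\mu x-\tfrac\nu\mu\sinh\mu x\big).
\]
This function is positive and convex, and $\psi\ge d$ for $x\ge\mu|t|+C$.

Take $q_-$ far out, with $x(q_-)=\ell$, and then take $q_+$ very close to $q_*$. Join them by an initial arc in $\{Y>0\}$ which closely follows the $x$-axis and the normal segment at $q_-$. Let its flow become extinct at time $0$. Since $\Theta>\pi/2$, the lifetime is at most $(\ell+d)/\lambda$. For large $\ell$, we therefore have $\psi\ge d$ on $\{x\ge\ell-1\}$ at the initial time. Choosing the arc close enough to the $x$-axis in $\{x\le\ell-1\}$, we get $Y<\psi$ initially.

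This inequality persists up to a time $-C_1$ independent of $\ell$. By \eqref{barrier} and the strong maximum principle, it cannot first fail in the interior. While it holds, $q_+$ stays close to $q_*$. A first contact at $q_+$ would then have $\frac d{dx}(\psi-Y)<0$ by \eqref{robin}, which is impossible. Finally, for $t\le-C_1$ the area $|U_t|$ is large, so \eqref{diam} forces $|\theta_-|\le\pi/4$. Then $\frac\pi2|t|\le|U_t|\le d\,(x(q_-)+d)$. Hence $x(q_-)\ge\lambda|t|-d$, and $\psi\ge d>Y$ at $q_-$.

At time $-C_1$, the endpoint $q_+$ is close to $q_*$ and the area is at most $\pi C_1$. So the extinction points stay bounded as $\ell\to\infty$, and Lemma \ref{compact} shows that $P\ne\emptyset$.

\emph{Nonexistence when $\kappa_*>\lambda$.} Suppose that a solution sweeps out $\Omega_*$. Fix $\lambda'>\lambda$, $\mu\in(0,\kappa_*)$ and $\eta\in(0,1)$, and let $\eps>0$ be small. We use two lower barriers $\psi\le\eps$ for $Y$, each with $\psi_t=\eta\psi_{xx}>0$ and $|\psi_x|\le C\eps$. At an interior first contact we would have $x_s^2=(1+\psi_x^2)^{-1}>\eta$, contradicting \eqref{barrier}. There is no contact at $q_-$, where $Y>Y(p)>\eps$. So among the points of the curve only $q_+$ needs checking.

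For early $t_1$, we have $Y>\eps$ on $\overline U_{t_1}\cap\{x\ge\lambda'|t_1|\}$. Otherwise convexity and Proposition \ref{types} would give $|U_{t_1}|\ge(d'-\eps-o(1))\lambda'|t_1|$ for every $d'<d$, whereas $|U_{t_1}|=(\frac\pi2+o(1))|t_1|$. We may therefore use the barrier
\[
\eps E\big(\lambda'|t_1|+1-x,\ \eta(t-t_1)\big)\qquad\text{on }\{x\le\lambda'|t_1|,\ t\ge t_1\}.
\]
It increases in $x$, so by \eqref{robin} it cannot first touch at $q_+$. Evaluating at $t=t_1/2$ gives
\[
\min_{\Gamma_t}Y\ge\exp\big(-(\lambda'^2/\eta+o(1))|t|\big)\qquad\text{as }t\to-\infty.
\]

Next fix $t_2$ so early that $dY/dx<-\mu Y$ and $Y<\eps e^{-\mu x}$ at $q_+(t)$ for all $t\le t_2$. The barrier $\eps e^{\eta\mu^2(t-t_2)-\mu x}$ cannot first touch at $q_+$ either, and it does not lie below $Y$ at time $t_2$. So it does not lie below $Y$ at any earlier time, and
\[
\min_{\Gamma_t}Y\le Ce^{-\eta\mu^2|t|}.
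\]
Hence $\eta\mu\le\lambda'$. Letting $\eta\to1$, $\mu\to\kappa_*$ and $\lambda'\to\lambda$, we obtain $\kappa_*\le\lambda$.
\end{proof}

\end{document}
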